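# Exact glass transition of the three-body Hopfield model with finite connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glass transition of the three-body Hopfield model on a sparse random hypergraph is located exactly, without a replica ansatz. For every mean connectivity $c$ and every number of patterns $P$, the paramagnetic free energy describes the unmagnetized configurations if and only if $T\ge T_K$. The temperature $T_K$ is given by a variational problem over one distribution on $[-1,1]$ and coincides with the condensation temperature of a three-spin glass with independent couplings. When positive, it lies strictly above the zero-entropy temperature. The transition has no latent heat, and replica symmetry is broken discontinuously. For $P/c\ge3/5$ it is an equilibrium transition, whereas for $P/c\le2/9$ a magnetized phase appears at a higher temperature. The load separating the two regimes is determined exactly at large connectivity.

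## I. Introduction

The Hopfield model stores random patterns in the couplings of an Ising system [1]. Its fully connected version has paramagnetic (PM), retrieval and spin-glass phases [2]. With finite connectivity, the order parameter becomes a family of distributions, one for each pattern sublattice. For two-body interactions, the transitions out of the PM phase are continuous within the replica-symmetric (RS) theory and can be located by linearization [3].

Many-body interactions make the transitions discontinuous [4], and on sparse graphs they produce a glass even for a single pattern [5]. Sugawara and Hukushima [6] recently obtained the RS phase diagram of the sparse three-body model. They found a first-order retrieval transition at low load and characteristic pattern numbers proportional to the connectivity. They also found that the PM entropy becomes negative below a temperature $T_{s=0}$, before any RS spin-glass solution appears. They concluded that a glass transition, if present, lies at or above $T_{s=0}$, and left its location open.

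For independent couplings, Coja-Oghlan, Krzakala, Perkins and Zdeborová [7] proved the cavity prediction [8] for the condensation point under a convexity assumption. The Mézard–Parisi formula has since been proved for diluted spin glasses with independent couplings and even interaction order [9]. For fully connected Gaussian models, Chen, Issa and Mourrat [10] removed convexity and reduced balanced multi-species models to one species, extending work of Bates and Sohn [11]. These theorems do not cover the present model. It is sparse, its Hebbian couplings are dependent and have no independent signs, and the interaction between its $2^P$ sublattices is not convex.

In this study, we determine the glass temperature $T_K$ for all $c$ and $P$, prove that replica symmetry breaks there, and give conditions under which the transition occurs in equilibrium. For the high-load example of Ref. [6], $c=10$ and $P=8$, the equilibrium transition satisfies $0.34<T_K<0.41$. The RS analysis gave $T_{s=0}\simeq0.31$ and a spin-glass onset near $0.22$.

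We use the planting method [7,12], interpolation [13] and the Aizenman–Sims–Starr scheme [14]. The main additional ingredient is a Hilbert norm that transforms simply when a field is added to a spin. It forces the relevant cavity distributions to be symmetric, and it makes the single-site free energy convex. Convexity of a single-site term plays a parallel role in Ref. [10]. For pair interactions, symmetry of cavity fixed points was proved by a different method in Ref. [15].

Section II defines the model. Section III evaluates the free energy of a planted ensemble, and Sec. IV derives the phase structure from it. Section V discusses what remains open. The cavity computation is in the Appendix.

## II. Model

Each site $i\le N$ carries a spin $\sigma_i=\pm1$ and a pattern vector $\xi_i\in\Gamma=\{\pm1\}^P$. For a triple $e=(i,j,k)$, write $\sigma_e=\sigma_i\sigma_j\sigma_k$ and $\xi_e=\xi_i\xi_j\xi_k$, with componentwise multiplication. The Hamiltonian is

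$$H(\sigma)=-\sum_{e\in E}J(\xi_e)\sigma_e,\qquad J(\xi)=\frac1c\sum_{\mu=1}^P\xi^\mu ,$$

and the load is $\alpha=P/c$. In Ref. [6], each unordered triple is present with probability $2c/N^2$. We instead let each ordered triple occur a Poisson number of times with mean $\lambda_N=c/(3N^2)$, and call this law $\mathbb P$. The two ensembles can be coupled to differ in $O(1)$ triples on average, so the results below hold for both.

We fix patterns for which each sublattice $\{i:\xi_i=\xi\}$ contains a fraction $2^{-P}+o(1)$ of the sites. Random patterns have this property almost surely. Averages over $\Gamma$ are uniform. At inverse temperature $\beta=1/T$, set

$$K=\tanh\beta J,\qquad \gamma_n=c\,\mathbb EK^n,\qquad \gamma=\gamma_2\le\beta^2\alpha ,$$

and abbreviate $J_e=J(\xi_e)$, $K_e=K(\xi_e)$. We also use

$$\psi(x)=(1+x)\ln(1+x)-x,\qquad I(x)=\frac{\psi(x)+\psi(-x)}2=\frac{x^2}2+\frac{x^4}{12}+\frac{x^6}{30}+\cdots .$$

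The PM free energy and entropy of Ref. [6] are

$$-\beta f_{\rm PM}=\ln2+\frac c3\mathbb E\ln\cosh\beta J,\qquad s_{\rm PM}=\ln2-\frac c3\mathbb EI(K).$$

For $S\subseteq\{1,\dots,P\}$, let $\xi^S=\prod_{\mu\in S}\xi^\mu$ and $m_S=N^{-1}\sum_i\xi_i^S\sigma_i$. Singletons give the pattern overlaps $m_\mu$. If $m_\xi$ is the magnetization of sublattice $\xi$, Parseval's identity gives $\|m\|_2^2:=\sum_Sm_S^2=\mathbb E\,m_\xi^2+o(1)$. For any function $F$ on $\Gamma$,

$$N^{-3}\sum_{e}F(\xi_e)\sigma_e=\sum_S\hat F(S)\,m_S^3,\qquad \hat F(S)=\mathbb E[F(\xi)\xi^S], \tag{1}$$

where the sum runs over all ordered triples.

The function $K$ is odd and increasing in every coordinate. Hence $\hat K(\emptyset)=0$ and $|\hat K(S)|\le\hat K(\{1\})$. Since $P\hat K(\{1\})^2\le\mathbb EK^2$,

$$c|\hat K(S)|\le\sqrt{\gamma/\alpha}\le\beta . \tag{2}$$

At low load the PM branch is metastable. To treat all loads together, we define the *unmagnetized sector*

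$$\mathcal C=\{\sigma:\max_S|m_S|\le\epsilon\},\qquad 0<\epsilon<3T/2 .$$

Let $Z(A)$ be the partition function restricted to a set $A$, and let $f_N=-(\beta N)^{-1}\mathbb E\ln Z(\mathcal C)$.

We repeatedly use one concentration fact. Suppose a function of a Poisson collection of $O(N)$ triples changes by $O(1)$ when a triple is added. Then deviations of order $N$ from its mean are exponentially unlikely. This follows by conditioning on the number of triples and applying the bounded-difference inequality.

## III. Free energy and self-consistent equations

### A. Planted ensemble and variational functional

Put

$$Y(A)=2^{-N}\sum_{\sigma\in A}\prod_{e\in E}(1+K_e\sigma_e).$$

Since $Z(A)=2^NY(A)\prod_e\cosh\beta J_e$, the deviation from the PM solution is

$$\Delta_N:=-N^{-1}\mathbb E\ln Y(\mathcal C)=\beta(f_N-f_{\rm PM})+o(1).$$

By Eq. (1), the product in $Y$ has mean $e^{Ng(\sigma)}$, where $g=\frac c3\sum_S\hat K(S)m_S^3$.

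The planted law $\mathbb P^*$ draws a uniform configuration $\tau$ and then triples with intensities $\lambda_N(1+K_e\tau_e)$. Its likelihood ratio and relative entropy per site are

$$L=2^{-N}\sum_\sigma e^{-Ng(\sigma)}\prod_{e\in E}(1+K_e\sigma_e),\qquad D_N=N^{-1}\mathbb E^*\ln L .$$

The normalized summands form the posterior law $\langle\cdot\rangle_*$ of $\tau$. Averaged over the disorder, a posterior sample is uniform, so

$$\mathbb E^*\langle m_S^2\rangle_*=1/N. \tag{3}$$

For finite signed measures on $[-1,1]$, write $\mu^{(n)}=\int x^nd\mu$ and define

$$(\mu,\mu')=\sum_{n\ge2}\frac{\mu^{(n)}\mu'^{(n)}}{n(n-1)},\qquad \|\mu\|^2=(\mu,\mu).$$

A measure is *centered* if $\mu^{(1)}=0$, and *symmetric* if it is invariant under $x\to-x$. If either measure is symmetric, then $(\mu,\mu')=\iint\psi(xy)\,d\mu\,d\mu'$.

Let $\nu\ge0$ be finite and centered, with compact support in $(-1,1)$. Draw Poisson points $u_a$ with intensity $\nu$, and set

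$$z_\pm=\prod_a(1\pm u_a),\qquad z=\frac{z_++z_-}2,\qquad x=\frac{z_+-z_-}{2z}.$$

We define a number $\Psi(\nu)$ and a centered probability measure $V(\nu)$ by

$$\Psi(\nu)=\mathbb E[z\ln z],\qquad \int F\,dV(\nu)=\mathbb E[zF(x)].$$

For a symmetric probability measure $\pi$, let $\nu[\pi]$ be $c$ times the law of $Kx'x''$, with $x',x''\sim\pi$ and all factors independent. The variational problem is

$$\mathcal B(\pi)=\Psi(\nu[\pi])-\tfrac23(\nu[\pi],\pi),\qquad D(\beta)=\sup_\pi\mathcal B(\pi)\ge0. \tag{4}$$

This is the functional of the model with independent couplings distributed as $J$ [7]. Its self-consistent equation $\pi=V(\nu[\pi])$ is the one-step replica-symmetry-breaking equation at Parisi parameter one [8]. The rest of this section proves that

$$\lim_{N\to\infty}D_N=D(\beta)\qquad\text{whenever }\gamma\le4. \tag{5}$$

Section IV A shows that this range contains the transition.

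### B. Invariant norm and convexity

Let $\delta$ be a signed measure with zero mass and zero mean. For $|x|<1$, define $T_x\delta$ by

$$\int F\,d(T_x\delta)=\int(1+xu)F(\tilde u)\,\delta(du),\qquad \tilde u=\frac{x+u}{1+xu}.$$

It again has zero mass and zero mean. On such measures, summing the series gives

$$(\delta,\delta')=\iint(1-uv)\ln(1-uv)\,\delta(du)\delta'(dv).$$

We now use the Möbius identity familiar from the Bergman kernel of the disk,

$$1-\tilde u\tilde v=\frac{(1-x^2)(1-uv)}{(1+xu)(1+xv)} .$$

It shows that the integrand of $(T_x\delta,T_x\delta')$ is

$$(1-x^2)(1-uv)\big[\ln(1-uv)+\ln(1-x^2)-\ln(1+xu)-\ln(1+xv)\big].$$

Each of the last three terms is affine in $u$ or in $v$ and integrates to zero. Using also $T_xT_{-x}=(1-x^2)\,\mathrm{Id}$, we obtain

$$(T_x\delta,T_x\delta')=(1-x^2)(\delta,\delta'),\qquad (T_x\delta,\delta')=(\delta,T_{-x}\delta'). \tag{6}$$

The operators commute, and $\prod_aT_{u_a}=zT_x$ in the notation of Sec. III A. Let $A_\nu=\mathbb E\prod_aT_{u_a}$. By Eq. (6),

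$$\|A_\nu\|\le\mathbb E\prod_a\sqrt{1-u_a^2}=e^{-\int(1-\sqrt{1-u^2})\,d\nu}\le e^{-\nu^{(2)}/2}. \tag{7}$$

If $\nu$ is symmetric, $A_{\nu/2}$ is a symmetric operator by Eq. (6). Superposition of Poisson processes gives $A_\nu=A_{\nu/2}^2$, so $A_\nu$ is then positive semidefinite.

Consider a segment $\nu_s=\nu'+s\delta$ with $\delta=\nu-\nu'$. An atom at the origin affects none of our quantities, so we may assume that $\delta$ has zero mass. Differentiating a Poisson expectation amounts to inserting one extra point, which gives

$$\frac d{ds}V(\nu_s)=A_{\nu_s}\delta,\qquad \frac d{ds}\Psi(\nu_s)=\iint\psi(ux)\,\delta(du)\,V(\nu_s)(dx). \tag{8}$$

On symmetric intensities, $V$ is therefore the gradient of $\Psi$, and $\Psi$ is convex:

$$(\nu-\nu',V(\nu)-V(\nu'))\ge0,\qquad \Psi(\nu')\ge\Psi(\nu)+(\nu'-\nu,V(\nu)). \tag{9}$$

Since $\|V(\nu)\|\le\min(1,\|\nu\|)$, symmetric intensities also satisfy

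$$\Psi(\nu)\le\tfrac12\|\nu\|^2,\qquad|\Psi(\nu)-\Psi(\nu')|\le\|\nu-\nu'\|. \tag{10}$$

### C. Sublattice equations and their sign symmetry

We enlarge the planted ensemble in three ways. The triple intensity is multiplied by $t\in[0,1]$. Each site receives Poisson points $u$ with intensity $(1+u\tau_i)\rho(du)$, where $\rho$ is symmetric. Finally, $\tau$ is revealed at fewer than $R$ random sites, which changes the total relative entropy by at most $R\ln2$. Limits are taken as $N\to\infty$ and then $R\to\infty$, along subsequences when necessary.

The Appendix shows that spins at finitely many uniformly chosen sites are asymptotically independent under the posterior. It also shows that the empirical laws of $\langle\sigma_i\rangle_*$ on the sublattices converge in distribution to possibly random centered laws $\pi_\xi$, which satisfy

$$\pi_\xi=V(\nu_\xi),\qquad \nu_\xi=\rho+t\eta_\xi,\qquad \eta_\xi=c\,\mathrm{Law}\big(K(\xi\xi'\xi'')x'x''\big). \tag{11}$$

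Here $\xi',\xi''$ are independent and uniform. Given them, $x'\sim\pi_{\xi'}$ and $x''\sim\pi_{\xi''}$ are independent.

We claim that *for $\gamma\le4$, every centered solution of Eq. (11) is symmetric*.

Let $\|\cdot\|_{\rm o}$ be the norm restricted to odd $n$. Put $d=\max_\xi\|\pi_\xi\|_{\rm o}$ and $y=\nu_\xi^{(2)}$. The map $V$ commutes with reflection, and the second moment is constant on the segment from $\nu_\xi$ to its reflection. Equations (7) and (8) thus give

$$\|\pi_\xi\|_{\rm o}\le e^{-y/2}\|\nu_\xi\|_{\rm o}.$$

A centered law obeys $|\pi^{(n)}|\le\frac12\int|x|\,d\pi\le\frac12\sqrt{\pi^{(2)}}$ for odd $n$. From $|ab|\le\frac12(|a|+|b|)\sqrt{|ab|}$ we get

$$|\pi_{\xi'}^{(n)}\pi_{\xi''}^{(n)}|\le\tfrac14\big(|\pi_{\xi'}^{(n)}|+|\pi_{\xi''}^{(n)}|\big)\,Q^{1/4},\qquad Q=\pi_{\xi'}^{(2)}\pi_{\xi''}^{(2)}.$$

Now use $|K|^n\le K^2$ and $tc\,\mathbb E[K^2Q]\le y$. The Minkowski and Hölder inequalities yield

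$$\|\nu_\xi\|_{\rm o}\le\frac d2\,tc\,\mathbb E[K^2Q^{1/4}]\le\frac d2\gamma^{3/4}y^{1/4}.$$

Since $\max_y y^{1/4}e^{-y/2}=(2e)^{-1/4}$, it follows that

$$d\le\Big(\frac{\gamma^3}{32e}\Big)^{1/4}d .$$

The factor is below one for $\gamma\le4$. Hence $d=0$, and all $\pi_\xi$ and $\eta_\xi$ are symmetric.

### D. Reduction to a single order-parameter function

The solution of Eq. (11) may still depend on $\xi$. Put $\bar\pi=\mathbb E_\xi\pi_\xi$. For $t>0$ we have

$$(\nu[\bar\pi],\bar\pi)\le\mathbb E_\xi(\eta_\xi,\pi_\xi)\le\mathbb E_\xi(\nu[\pi_\xi],\pi_\xi). \tag{12}$$

Both inequalities use that $\xi\xi'\xi''$ is uniform and independent of any two of its factors. In particular, $\mathbb E_\xi\eta_\xi=\nu[\bar\pi]$. Equations (9) and (11) give $(\eta_\xi-\eta_{\xi'},\pi_\xi-\pi_{\xi'})\ge0$, and averaging over $\xi,\xi'$ proves the left inequality. For the right inequality, only even $n$ contribute. The arithmetic–geometric mean inequality then gives

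$$c\,\mathbb E\big[K^n(\xi\xi'\xi'')\pi_\xi^{(n)}\pi_{\xi'}^{(n)}\pi_{\xi''}^{(n)}\big]\le\gamma_n\,\mathbb E_\xi(\pi_\xi^{(n)})^3 .$$

This last comparison is analogous to the one used for balanced Gaussian models [11].

*Lower bound in Eq. (5).* Fix a symmetric $\pi$ and take $\rho=(1-t)\nu[\pi]$. Up to $O(R/N)$, the relative entropy per site is $\Psi(\nu[\pi])$ at $t=0$ and $D_N$ at $t=1$.

Consider a Poisson observation with planted intensity $s(1+F(\tau))$ and reference intensity $s$. Differentiating $\mathbb E[L\ln L]$ shows that the derivative of the relative entropy in $s$ is $\mathbb E^*\psi(\langle F\rangle_*)$. Every limit point of the $t$-derivative is therefore an average of

$$\tfrac13\mathbb E_\xi(\eta_\xi,\pi_\xi)-(\nu[\pi],\bar\pi).$$

By Eq. (12), this is at least

$$\sum_{n\ \rm even}\frac{\gamma_n}{n(n-1)}\Big[\tfrac13(\bar\pi^{(n)})^3-(\pi^{(n)})^2\bar\pi^{(n)}\Big]\ge-\tfrac23(\nu[\pi],\pi),$$

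because $a^3-3ab^2+2b^3=(a-b)^2(a+2b)\ge0$ for $a,b\ge0$. The derivative is uniformly bounded, so Fatou's lemma gives $\liminf D_N\ge\mathcal B(\pi)$.

*Upper bound in Eq. (5).* Take $t=1$ and $\rho=0$. By the Appendix, every limit point of the increment of the total relative entropy from $N$ to $N+1$ is an average of

$$\mathbb E_\xi\big[\Psi(\eta_\xi)-\tfrac23(\eta_\xi,\pi_\xi)\big]. \tag{13}$$

Since $\pi_\xi=V(\eta_\xi)$, Eq. (9) gives

$$\Psi(\eta_\xi)-(\eta_\xi,\pi_\xi)\le\Psi(\nu[\pi_\xi])-(\nu[\pi_\xi],\pi_\xi).$$

Average over $\xi$ and add one third of the right inequality in Eq. (12). Expression (13) is then at most $\mathbb E_\xi\mathcal B(\pi_\xi)\le D(\beta)$. Summing the increments proves Eq. (5).

## IV. Glass transition and phase structure

### A. The transition temperature and explicit bounds

Define

$$\beta_K=1/T_K=\inf\{\beta:D(\beta)>0\}, \tag{14}$$

with $T_K=0$ if the set is empty. Each $\mathcal B(\pi)$ is continuous in $\beta$, so $D=0$ for $\beta\le\beta_K$.

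Let $\kappa_*=0.9179\ldots$ be the satisfiability threshold of random 3-XORSAT [16]. For $\kappa\le\kappa_*$, a system of $\kappa N$ random three-variable parity equations has rank deficiency $o(N)$. For $\kappa>\kappa_*$, the function

$$\Phi_\kappa(p)=3\kappa p^2-2\kappa p^3-1+e^{-3\kappa p^2}$$

is positive somewhere on $[0,1]$. We show that, when $T_K>0$,

$$\frac{c\,\mathbb EI(K)}{3\ln2}\le\kappa_*\le\frac{c\,\mathbb EK^2}3\qquad\text{at }T=T_K. \tag{15}$$

For the left inequality, put $\kappa=c\,\mathbb EI(K)/(3\ln2)$. Let $\pi$ have mass $p/2$ at each of $\pm1$ and the rest at zero. With $\nu=\nu[\pi]$, the chain rule for relative entropy gives

$$\Psi(\nu)=\int I\,d\nu-\ln2+h_\nu .$$

Here $h_\nu$ is the entropy of a uniform sign $\tau$ given Poisson points of intensity $(1+u\tau)\nu(du)$. Given the moduli $|u_a|$, the signs of the points are outputs of independent binary symmetric channels of capacities $I(u_a)$. The information-combining inequality [17] bounds the conditional entropy below by $\ln2\prod_a(1-I(u_a)/\ln2)$. Hence $h_\nu\ge e^{-3\kappa p^2}\ln2$, and $\mathcal B(\pi)\ge\Phi_\kappa(p)\ln2$. Thus $D>0$ whenever $\kappa>\kappa_*$.

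For the right inequality, apply Theorem 2.2 of Ref. [7] to the weights $1+K\sigma_1\sigma_2\sigma_3$ with independent symmetric $K$. It identifies $D$ with the limiting relative entropy per site, with respect to uniform signs, of the parities $\tau_e$ sent through binary symmetric channels of correlations $|K_e|$. Replacing each channel by an erasure channel that transmits with probability $K_e^2$ can only increase the relative entropy between output laws [18]. After this replacement it equals $\ln2$ times the mean rank deficiency of a parity system of density $\gamma/3$. Thus $D=0$ whenever $\gamma\le3\kappa_*$.

These bounds show that $T_K>0$ exactly when $c\,\mathbb P(J\ne0)>3\kappa_*$. They also give, for all $\beta\le\beta_K$,

$$s_{\rm PM}\ge(1-\kappa_*)\ln2,\qquad \gamma\le6\kappa_*\ln2<3.82. \tag{16}$$

In particular, a positive $T_K$ is strictly above $T_{s=0}$, and Eq. (5) holds up to and slightly beyond $\beta_K$.

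Both sides of Eq. (15) are short binomial sums. For the two examples of Ref. [6], with $c=10$, they give:

| $P$ | Left side | Right side | Conclusion | RS spin-glass onset [6] |
|---|---|---|---|---|
| 2 | 0.957 at $T=0.17$ | 0.915 at $T=0.21$ | $0.17<T_K<0.21$ | $\simeq0.1$ |
| 8 | 0.922 at $T=0.34$ | 0.902 at $T=0.41$ | $0.34<T_K<0.41$ | $\simeq0.22$ |

### B. End of the paramagnetic branch

**Result 1.** *Let $c>0$, $P\ge1$ and $0<\epsilon<3T/2$. If $T\ge T_K$, then $f_N\to f_{\rm PM}$. If $T<T_K$, then $\liminf f_N>f_{\rm PM}$.*

There are polynomially many magnetization profiles $(m_\xi)$, and each contains at most $2^Ne^{-N\|m\|_2^2/2+o(N)}$ configurations. On $\mathcal C$, Eq. (2) gives $|g|\le\beta\epsilon\|m\|_2^2/3$. Hence

$$\mathbb E\,Y(\mathcal C\cap\{\|m\|_2\ge r\})\le\exp\Big[-N\Big(\frac12-\frac{\beta\epsilon}3\Big)r^2+o(N)\Big]. \tag{17}$$

Taking $r=0$ shows that $\Delta_N\ge-o(1)$.

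Suppose $T\ge T_K$, so that $D_N\to0$. Under $\mathbb P^*$, with probability tending to one, $L\ge e^{-\sqrt N}$, because $\mathbb P^*(L<a)\le a$. By Eq. (3), at least half of the posterior mass also lies on $\|m\|_2\le N^{-1/4}$, where $g=o(1)$. On this event $Y(\mathcal C)\ge e^{-o(N)}$.

If $\Delta_N$ stayed positive along a subsequence, concentration would make this event exponentially unlikely under $\mathbb P$. That contradicts the entropy inequality

$$\mathbb P^*(\mathcal A)\le\frac{ND_N+\ln2}{\ln(1/\mathbb P(\mathcal A))}.$$

Thus $\Delta_N\to0$.

For $T<T_K$, first note that $D_N$ is nondecreasing in $\beta$. Indeed, for $\beta'<\beta$, keep each triple with $J_e\ne0$ with probability $K_e(\beta')/K_e(\beta)$, and restore the lost reference intensity with independent triples. This preserves $\mathbb P$ and maps the planted law at $\beta$ to that at $\beta'$, so the data-processing inequality applies. Choose $\beta'\le\beta$ close to $\beta_K$ with $D(\beta')>0$. Equation (5) then gives $D_N\ge2\delta$ for some $\delta>0$ and all large $N$.

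Under $\mathbb P^*$, $\ln L$ concentrates given $\tau$, and its conditional mean has bounded differences in $\tau$. Therefore, for some $b>0$,

$$\mathbb E\big[L\,\mathbf 1\{L<e^{\delta N}\}\big]=\mathbb P^*(L<e^{\delta N})\le e^{-2bN}.$$

Also $\mathbb P(L\ge e^{\delta N})\le e^{-\delta N}$. By Markov's inequality, $L\le e^{-bN}$ with $\mathbb P$-probability tending to one. For small $r$,

$$Y(\{\|m\|_2\le r\})\le Le^{N\beta r^3/3}$$

is then exponentially small. Equation (17) controls the rest of $\mathcal C$. Concentration gives $\liminf\Delta_N>0$, which proves Result 1.

Equation (17) also shows that magnetization cannot emerge continuously from the PM phase. For $T\ge T_K$ and any $0<\delta<\epsilon<3T/2$, the configurations with $\delta\le\max_S|m_S|\le\epsilon$ have vanishing Gibbs weight.

### C. Replica symmetry breaking below $T_K$

Assume $T_K>0$ and fix $\epsilon<3T_K/2$. Let $\langle\cdot\rangle$ be the Gibbs average on $\mathcal C$. For two replicas, put $q_S=N^{-1}\sum_i\xi_i^S\sigma_i\sigma_i'$, so that $q=q_\emptyset$ is the usual overlap.

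**Result 2.** *As $\beta\downarrow\beta_K$,*

$$\limsup_N(f_N-f_{\rm PM})=O\big((\beta-\beta_K)^2\big),\qquad \limsup_N\mathbb E\langle q^2\rangle\to0 .$$

*Nevertheless, every interval $(\beta_K,\beta')$ contains a set of $\beta$ of positive measure on which*

$$\limsup_N\mathbb E\langle\mathbf 1\{|q|>1/3\}\rangle>0 .$$

Thus there is no latent heat. The overlap distribution keeps most of its weight near zero and acquires weight at a finite distance from it.

In the proof, $\beta$ stays near $\beta_K$, and $C$ denotes constants uniform there. The function $\Delta_N(\beta)$ is a smooth function minus a convex one, so $\Delta_N''\le C$. It tends to zero for $\beta\le\beta_K$. Hence, for $\beta>\beta_K$,

$$\Delta_N'\le C(\beta-\beta_K)+o(1),\qquad\Delta_N\le C(\beta-\beta_K)^2+o(1). \tag{18}$$

By concentration, $Y(\mathcal C)=e^{-N\Delta_N+o(N)}$. Equation (17) then gives $\|m\|_2^2\le C\Delta_N+o(1)$ with probability tending to one under $\mathbb E\langle\cdot\rangle$.

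A pair of configurations has mean weight $e^{N[g(\sigma)+g(\sigma')+G]}$, where

$$G=\frac c3\sum_S\widehat{K^2}(S)\,q_S^3 .$$

At most $4^N\exp(-\frac N2\sum_Sq_S^2+o(N))$ pairs share given magnetization and overlap profiles. Apply Markov's inequality to each of the polynomially many profiles and divide by $Y(\mathcal C)^2$. With probability tending to one,

$$\tfrac12\sum_Sq_S^2\le G+C\Delta_N+o(1). \tag{19}$$

Next write $y_e=\langle\sigma_e\rangle$. Inserting one Poisson triple gives

$$\Delta_N'=\frac c{3N^3}\sum_eJ_e(1-K_e^2)\,\mathbb E\Big[\frac{K_ey_e^2}{1+K_ey_e}-y_e\Big].$$

The first term is bounded above and below by positive multiples of $\mathbb E\langle G\rangle=\frac c{3N^3}\sum_eK_e^2\,\mathbb Ey_e^2$. By Eq. (1), the second is a combination of the $\mathbb E\langle m_S^3\rangle$. Therefore

$$C^{-1}\mathbb E\langle G\rangle-C\Delta_N-o(1)\le\Delta_N'\le C\,\mathbb E\langle G\rangle+C\Delta_N+o(1). \tag{20}$$

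Equations (18)–(20) give $\mathbb E\langle q^2\rangle\le C(\beta-\beta_K)+o(1)$.

Finally, suppose that the weight of $\{|q|>1/3\}$ tends to zero for almost every $\beta\in(\beta_K,\beta')$. Expanding in spin correlations gives $\langle q_S^{2k}\rangle\le\langle q^{2k}\rangle$ for every $k$. Hence $\max_S|q_S|\le0.35$ with probability tending to one. Since $\gamma\le4$, this implies $G\le\frac7{15}\sum_Sq_S^2$.

Equation (19) now gives $\mathbb E\langle G\rangle\le C\Delta_N+o(1)$, and Eq. (20) becomes $\Delta_N'\le C\Delta_N+o(1)$. The errors are uniformly bounded and $\Delta_N(\beta_K)\to0$. Grönwall's inequality forces $\Delta_N\to0$ just above $\beta_K$, contradicting Result 1.

### D. Equilibrium transition at high and low load

We call the transition at $T_K$ an *equilibrium transition* if, for small fixed $\epsilon$, $Z(\mathcal C)/Z\to1$ in probability for all $T$ near $T_K$. Results 1 and 2 then hold near $T_K$ for the unrestricted model.

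**Result 3.** *Let $c>0$ be arbitrary.*

*(a) If $\alpha\ge3/5$, the unrestricted free energy converges to $f_{\rm PM}$ for all $T\ge T_K$. If also $T_K>0$, the transition at $T_K$ is an equilibrium transition.*

*(b) If $\alpha\le2/9$, then $T_K<2/7$, and magnetized configurations dominate at $T=2/7$.*

For (a), condition on the number of triples joining each triple of sublattices. Markov's inequality bounds the contribution of a profile $(m_\xi)$ to $Y$ by $e^{N\mathcal F+o(N)}$, where

$$\mathcal F=\frac c3\mathbb E\ln\big(1+K(\xi\xi'\xi'')M\big)-\mathbb EI(m_\xi),\qquad M=m_\xi m_{\xi'}m_{\xi''}.$$

By Eq. (16), it suffices to prove that $\mathcal F<0$ for $m\ne0$ whenever $\gamma\le3.82$. Compactness then gives a uniform negative bound outside $\mathcal C$, and Result 1 and Eq. (18) complete the argument.

Put $p=\mathbb Em_\xi^2$, $v=\mathrm{Var}(m_\xi^2)$ and $a=\sqrt{5\gamma/3}<2.53$. We use three estimates:

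$$\begin{aligned}
c\,\mathbb E[KM]&\le a\,p\,\mathbb E|m_\xi|\le ap^{3/2}-\tfrac18a\sqrt p\,v,\\
c\,\mathbb E[K^2M^2]&\ge\gamma(p^3-v/2),\\
3\,\mathbb EI(m_\xi)&\ge\tfrac32p+\tfrac14(p^2+v)+\tfrac1{10}p^3 .
\end{aligned}$$

The first follows from Eqs. (1) and (2) and from $v\le4\,\mathrm{Var}|m_\xi|$. The second uses the same Fourier expansion for $m_\xi^2$, whose nonconstant coefficients have modulus at most $1/2$ and squares summing to $v$. The third follows from the series for $I$.

If $a\sqrt p\le3/2$, then $\ln(1+y)\le y$ already gives $\mathcal F<0$. Otherwise, use $\ln(1+y)\le y-0.22y^2$ for $|y|<1$. The coefficient of $v$ in the bound on $3\mathcal F$ is at most $0.11\gamma-\frac3{16}-\frac14<0$. Thus

$$3\mathcal F/p\le a\sqrt p-0.132a^2p^2-\tfrac32-\tfrac14p-\tfrac1{10}p^2 .$$

The right side increases with $a\le2.53$. Setting $a=2.53$ and using $\sqrt p\le\frac35p+\frac5{12}$ bounds it by

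$$-0.94p^2+1.27p-0.445 .$$

This polynomial has negative discriminant, which proves (a).

For (b), take $\beta=7/2$. Then $\gamma\le\beta^2\alpha<2.73<3\kappa_*$, so $\beta<\beta_K$. By Result 1,

$$N^{-1}\ln Z(\mathcal C)\to-\beta f_{\rm PM}\le\ln2+\beta^2\alpha/6<1.15 .$$

A stored pattern has energy $-N/3+o(N)$, so $N^{-1}\ln Z\ge7/6-o(1)$. Hence $\mathcal C$ has exponentially small weight.

### E. Characteristic load at large mean connectivity

The gap in Result 3 closes at large $c$. With $\zeta$ a standard Gaussian variable, define

$$\Psi_G(h)=\mathbb E\ln\cosh(h+\sqrt h\,\zeta)-\frac h2,\qquad \alpha_*=\sup_{h>0}\frac{9\Psi_G(h)^2}{h^3}.$$

The known transition temperature $0.651$ of the fully connected three-spin glass [19] corresponds to $\alpha_*=\frac23(0.651)^2\simeq0.28$. This numerical value is not used in the proof.

**Result 4.** *Let $c\to\infty$ with $P/c\to\alpha\in(0,\infty)$. Then $T_K\to\sqrt{\alpha\alpha_*}$. For all sufficiently large $c$, the transition at $T_K$ is an equilibrium transition if $\alpha>\alpha_*$, whereas magnetized configurations dominate at $T_K$ if $\alpha<\alpha_*$.*

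We have $\mathbb E|J|^n=O(c^{-n/2})$. For bounded $\beta$, this gives $\gamma=\beta^2\alpha+o(1)$ and $\gamma_4=O(1/c)$. In particular, $\beta_K$ is bounded, by Eq. (16).

By the central limit theorem, $\Psi(\nu)\to\Psi_G(h)$ when $\nu$ is symmetric, $\nu^{(2)}=h$, and the support shrinks to the origin. Equation (10) therefore gives, with $p=\pi^{(2)}$,

$$\mathcal B(\pi)=\mathcal G_\gamma(p)+O(1/c),\qquad \mathcal G_\gamma(p)=\Psi_G(\gamma p^2)-\frac\gamma3p^3\le\frac\gamma3p^3\big(\sqrt{\gamma\alpha_*}-1\big). \tag{21}$$

If $\gamma>1/\alpha_*$, then $\mathcal G_\gamma$ has a positive maximum. It is attained at $p\le1$ because $\Psi_G'\le1/2$. Small $p$ cannot contribute: for $p\le1/5$ and $\gamma\le4$, Eq. (10) gives

$$\mathcal B(\pi)\le\gamma p^3\big(\tfrac12\gamma p\ln2-\tfrac13\big)\le0.$$

Hence $\gamma(\beta_K)\to1/\alpha_*$, which is the first assertion.

For the remaining assertions, we compare with a Gaussian model by the interpolation of Ref. [20]. Let $X(\sigma)$ be centered Gaussian with covariance $Nq^3$, and put

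$$F_A(\gamma,b)=\frac1N\mathbb E\ln\Big[2^{-N}\sum_{\sigma\in A}\exp\Big(\sqrt{\tfrac\gamma3}X(\sigma)-\frac{N\gamma}6+\frac{Nb}3\sum_\mu m_\mu^3\Big)\Big].$$

The one-pattern version is the biased spin glass of Ref. [21], whose multicritical point lies on the Nishimori line $b=\gamma$.

Combine the weights in $Y(A)$ at intensity $t\lambda_N$ with Gaussian parameters $((1-t)\gamma,(1-t)\beta)$. Expanding $\ln(1+K_ey_e)$ to second order shows that the $t$-derivative is

$$\mathbb E\Big\langle g-\frac\beta3\sum_\mu m_\mu^3-\frac G2+\frac\gamma6q^3\Big\rangle+O(c^{-1/2}).$$

Here $c\,\mathbb E|K-\beta J|=O(c^{-1/2})$, and $c\widehat{K^2}(S)=O(1/c)$ for $S\ne\emptyset$. Also $\sum_Sm_S^2$ and $\sum_Sq_S^2$ are at most $1+o(1)$. Consequently, for every nonempty $A$ and large $N$,

$$N^{-1}\mathbb E\ln Y(A)=F_A(\gamma,\beta)+O(c^{-1/2}). \tag{22}$$

Suppose $\alpha>\alpha_*$. Guerra's RS bound, extended to odd interaction order by Talagrand [22], applies to the Gaussian model with $b=0$ and external fields $\mathbf h\cdot\xi_i$. For every $r\in[0,1]$, it bounds the corresponding limit by

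$$\mathbb E\ln\cosh(\sqrt\gamma\,r\zeta+\mathbf h\cdot\xi)-\gamma r^2/2+\gamma r^3/3 .$$

The function $h\mapsto\mathbb E\tanh(\sqrt\gamma r\zeta+h)$ is odd, and it is concave for $h\ge0$. Its primitive is thus a concave function of $h^2$. By Jensen's inequality, we may replace $\mathbf h\cdot\xi$ by $|\mathbf h|$.

Consider configurations whose overlap vector $(m_\mu)$ is near a given vector of length $r$. Choose $\mathbf h$ parallel to it with length $\gamma r^2$. Subtracting the field energy $\gamma r^3$ and using $\sum_\mu m_\mu^3\le r^3$ bounds their contribution to $F$ by

$$\mathcal G_\gamma(r)+\tfrac13(\beta-\gamma)r^3 .$$

At $\beta_K$, the difference $\beta-\gamma$ tends to $(\alpha\alpha_*)^{-1/2}-\alpha_*^{-1}<0$. Equations (21) and (22), with a finite covering of the overlap vectors, show that $r\ge\delta$ has exponentially small weight for large $c$.

The remaining configurations outside $\mathcal C$ have entropy cost at least $\epsilon^2/2$, while $g\le\beta\delta^3/3+O(c^{-1/2})$. They are exponentially negligible for small $\delta$. These strict bounds persist near $\beta_K$, because the free energies are Lipschitz in $\beta$.

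Suppose instead $\alpha<\alpha_*$. With one pattern and $b=\gamma$, the unrestricted $F$ is the free energy of the spiked tensor model, and it converges to $\max_p\mathcal G_\gamma(p)$ [23]. This is positive for $\gamma$ slightly above $1/\alpha_*$. The set $\{m_1\le1/3\}$ contributes at most zero, by the first moment. Continuity in $\gamma$ therefore gives

$$\liminf_N F_{\{m_1>1/3\}}(1/\alpha_*,1/\alpha_*)\ge0 .$$

Raising $b$ to $(\alpha\alpha_*)^{-1/2}$ increases this by at least $(b-1/\alpha_*)/81>0$. Restoring the other patterns cannot lower it, by Jensen's inequality over their signs. Equation (22) shows that $Y(\{m_1>1/3\})$ is exponentially large at $\beta_K$, whereas $Y(\mathcal C)=e^{o(N)}$. This proves Result 4.

## V. Summary and discussion

We have proved that the PM branch of the sparse three-body Hopfield model ends at the temperature defined by Eqs. (4) and (14), for every connectivity and number of patterns. The correlations among the Hebbian couplings do not shift this temperature. It is the equilibrium glass transition for $\alpha\ge3/5$ at any connectivity, and for every $\alpha>\alpha_*$ at sufficiently large connectivity.

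This replaces the one-sided estimate of Ref. [6] by an exact location. The strict inequality $T_K>T_{s=0}$ is consistent with the simulations reported there, which leave the PM branch above $T_{s=0}$ at $c=10$, $P=8$.

Several questions remain. We have not computed the free energy below $T_K$. Result 2 establishes symmetry breaking along subsequences, at temperatures accumulating at $T_K$, but it does not show that one step of breaking suffices. At fixed $c$, we have not determined the retrieval transition temperature or which phase dominates at $T_K$ for $2/9<\alpha<3/5$. The trapping observed under cooling is a dynamical question that these static results do not address.

## Appendix: Cavity computation

We prove the statements used in Secs. III C and III D, following the pinning and cavity methods of Refs. [7,24]. The quantity $\mathbb E^*\ln L$ is symmetric in the pattern vectors and changes by $O(1)$ when one is changed. We may therefore take them independent and uniform.

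**Extended ensemble.** Under the reference law, triples have intensity $\lambda$, with $3\lambda N^2\to tc$. Site $i$ has a Poisson collection $F_i$ of intensity $\rho$. Draw $r$ uniformly from $\{0,\dots,R-1\}$, let $U$ be the set of $r$ independent uniform sites, and give these sites uniform signs $s_i$. Then $L=2^{-N}\sum_\sigma w(\sigma)$, where

$$w(\sigma)=e^{-\lambda\sum_eK_e\sigma_e}\prod_{e\in E}(1+K_e\sigma_e)\prod_i\prod_{u\in F_i}(1+u\sigma_i)\prod_{i\in U}(1+s_i\sigma_i).$$

Each $w(\sigma)$ has mean one, so Eq. (3) remains valid. Under the planted law, $s_i=\tau_i$.

**Factorization.** Let $h_r$ be the mean conditional entropy of the spin at a fresh uniform site after $r$ sites have been revealed. It is nonincreasing and lies in $[0,\ln2]$. For $k$ fresh sites, the mean relative entropy between their joint posterior and the product of its marginals is $\sum_{j<k}(h_r-h_{r+j})$. Averaging over $r$ bounds it by $k^2/R$. Pinsker's inequality gives the asymptotic independence.

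Put $x_i=\langle\sigma_i\rangle_*$, and let $\Pi_N$ be the empirical law of $(\xi_i,x_i)$. Pass to a subsequence on which it converges in distribution to $\Pi$, with conditional laws $\pi_\xi$. These are centered, by Eq. (3).

**Adding a site.** Add a site $0$ at the same $\lambda$. We may keep the revealed sites among the old ones. This changes the law by $O(R/N)$ in total variation and the relative entropy by $O(R^2/N)$.

Let $W=L_{N+1}/L_N$. The new planted law is obtained from the old one by drawing the new observations from the reference law and tilting by $W$. The conditional mean of $W$ is one. Moreover, $|\ln W|$ is at most a constant times one plus the number of new Poisson points, so all quantities below are uniformly integrable.

Triples containing site $0$ more than once have total intensity $O(1/N)$. The exponent of the first factor of $w$ changes by

$$-3\lambda N^2\sigma_0\sum_S\hat K(S)\xi_0^Sm_S^2+O(1/N),$$

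which is bounded and negligible by Eq. (3). Before tilting, the neighbors of site $0$ are independent uniform sites. Factorization therefore gives

$$W=z+o(1),\qquad x_0=x+o(1),\qquad\Pi_{N+1}=\Pi_N+o(1)$$

in probability, the last in the weak topology. Here $z,x$ are built as in Sec. III A from the points of $F_0$ and the numbers $K(\xi_0\xi_j\xi_k)x_jx_k$. In the limit, these form a Poisson process of intensity $\nu_{\xi_0}$. The third relation follows by including one more uniform old site in the factorization.

For continuous test functions $\Theta$ and $F$, exchangeability gives

$$\mathbb E^*\Big[\Theta(\Pi_{N+1})\int F\,d\Pi_{N+1}\Big]=\mathbb E^*\big[\Theta(\Pi_{N+1})F(\xi_0,x_0)\big]+o(1).$$

Passing to the limit, we find

$$\mathbb E\Big[\Theta(\Pi)\,\mathbb E_\xi\int F(\xi,\cdot)\,d\big(\pi_\xi-V(\nu_\xi)\big)\Big]=0 .$$

Since $\Theta$ and $F$ are arbitrary, Eq. (11) holds almost surely.

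**Increment of the relative entropy.** Take $t=1$ and $\rho=0$, and start from $N$ sites at intensity $\lambda_{N+1}$. Adding site $0$ increases the relative entropy by $\mathbb E[W\ln W]$, which converges to $\mathbb E\,\mathbb E_\xi\Psi(\eta_\xi)$.

Raising the intensity to $\lambda_N$ instead adds a Poisson number of triples with mean $N^3(\lambda_N-\lambda_{N+1})\to2c/3$. By the same argument, the likelihood is multiplied by $W'=\prod(1+K_ex_ix_jx_k)+o(1)$. Since the limiting laws are centered,

$$\mathbb E[W'\ln W']\to\frac23\,\mathbb E\,\mathbb E_\xi\iint\psi(ux)\,\eta_\xi(du)\pi_\xi(dx).$$

Subtracting the two increments and using the symmetry proved in Sec. III C gives expression (13).
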